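\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of subconvexity for a twisted double Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dahl proved that the quadratic double Dirichlet series of type $A_2$, twisted
by real characters of prime conductors $N$ and $M$, is
$O((MN(M+N))^{1/6+\eps})$ at its centre. We give a short proof that uses no
approximate functional equation. The double sum is cut into two halves, each
half is bounded by the quadratic large sieve, and one Fourier inversion yields
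both the analytic continuation and the estimate. The proof applies to all odd
squarefree conductors and improves the dependence on the imaginary parts.
\end{abstract}

\maketitle

\section{Introduction}

A multiple Dirichlet series assembles a family of $L$-functions into a single
function of several variables. It typically has functional equations but no
Euler product, and one would like to know its size at the centre of symmetry.
Hoffstein and Kontorovich \cite{HK} raised this question in connection with
non-vanishing of quadratic twists. The first subconvexity bound is due to
Blomer \cite{Bl}, who showed that the series formed from quadratic Dirichlet
$L$-functions is $O(|sw(s+w)|^{1/6+\eps})$ for $\Re s=\Re w=1/2$. Related
bounds are known for characters of higher order \cite{BGL} and over the
Gaussian field \cite{GZ}.

Dahl \cite{Da} treated the conductor aspect. Let $M$ and $N$ be odd and
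squarefree, not necessarily coprime, and put $q=8MN$. For real characters
$\chi,\chi'$ modulo $q$ and large $\Re s,\Re w$, his series is
\begin{equation}\label{eq:def}
Z(s,w;\chi,\chi')=\sum_{(d,q)=1}
\frac{L^{(q)}(s,\chi_{d_0}\chi)\,\chi'(d)\,P^{(\chi)}_{d_0,d_1}(s)}{d^{w}}.
\end{equation}
Here $d=d_0d_1^2$ with $d_0$ squarefree, $\chi_d=(\frac d\cdot)$, the
superscript $(q)$ deletes the Euler factors at the primes dividing $q$, and
\[
P^{(\chi)}_{d_0,d_1}(s)=\prod_{p^\alpha\Vert d_1}
\Biggl(\sum_{\nu=0}^{\alpha}p^{\nu(1-2s)}
-\frac{(\chi_{d_0}\chi)(p)}{p^{s}}\sum_{\nu=0}^{\alpha-1}p^{\nu(1-2s)}\Biggr).
\]
For characters of prime conductors $N$ and $M$, he obtained the convexity bound
$(MN)^{3/8+\eps}$ at the centre and improved it to $(MN(M+N))^{1/6+\eps}$. We
prove the latter bound in the following form.

\begin{thm}\label{thm:main}
Let $\rho$ and $\rho'$ be primitive real characters of odd squarefree
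conductors $N$ and $M$. Then $(s-1)(w-1)(s+w-\frac32)Z(s,w;\rho,\rho')$ extends
to an entire function on $\C^2$. For $t_1,t_2\in\R$ and $\eps>0$,
\[
Z(\half+it_1,\half+it_2;\rho,\rho')\ll_\eps
(1+|t_1|+|t_2|)^{1/2+\eps}\,(MN(M+N))^{1/6+\eps}.
\]
\end{thm}

This contains \cite[Theorem 1]{Da}, in which $M$ and $N$ are prime or $1$,
$t_1=0$, $\eps$ is small, and the first factor is $(1+|t_2|)^{2/\eps}$. Dahl
remarks that composite conductors and a better $t$-aspect are attainable; here
they require no extra work. For $M=N=1$ the bound matches Blomer's when $|s|$,
$|w|$ and $|s+w|$ are comparable, and is weaker otherwise. The non-vanishing
theorem of \cite{Da} does not rely on subconvexity, and we do not discuss it.

The proofs in \cite{Bl,Da,GZ} derive an approximate functional equation for
$Z$, insert a second one for the $L$-functions, truncate, separate variables,
and then apply a quadratic large sieve. In \cite{Da} the functional equations
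are also computed explicitly, so that six pairs of twisting characters can be
followed through a final optimization. We keep Heath-Brown's large sieve
\cite{HB}, which is our only deep input, and dispense with the other steps.

The idea is as follows. Write $s=\frac12+u$ and $w=\frac12+v$. Apart from a
zeta factor, $Z$ is a double sum of symbols $(\frac dn)$. By the large sieve,
the half with $d\lesssim n$ is bounded just beyond $\Re(u,v)=(\frac12,0)$, and
the other half just beyond $(0,\frac12)$, whatever the twisting characters are.
Moreover, if $X^3=MN^2$ and $Y^3=M^2N$, then $X^uY^vZ$ is essentially invariant
under a linear map $\theta$ of order three. The segment from $(\frac12,0)$ to
$(0,\frac12)$ and its images under $\theta$ and $\theta^2$ are alternate sides
of a hexagon, and every closed half-plane containing the origin contains one of
them. In an inverse Mellin integral we choose such a side and move the two
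halves to its two ends. This gives $X^{1/2}+Y^{1/2}$, which is the required
bound.

Several ingredients are borrowed. The identities and functional equations in
\S\S\ref{sub:switch}--\ref{sub:fe} are those of \cite[\S3]{Bl} and
\cite[\S3]{Da}, which build on \cite{BFH,DGH}; we prove the crude versions that
we need. The argument for Proposition \ref{prop:cont} is the standard
Fourier--Laplace proof of Bochner's tube theorem \cite{Bo} for functions of
polynomial growth. Poles are cancelled by zeros of a test function, as in
\cite{Bl,Da}, and double Mellin inversion was applied to the untwisted sum by
\v Cech \cite{Ce}. What appears to be new is the splitting in Lemma
\ref{lem:split} together with the use of separate contours for its two halves.

\medskip
\textbf{Notation.} We fix $0<\eps\le1$. Implied constants depend only on $\eps$
and on any subscripts shown. We write $z=(u,v)$ and
$\cZ(z;\chi,\chi')=Z(\frac12+u,\frac12+v;\chi,\chi')$. A \emph{tube} is an open
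subset of $\C^2$ defined by conditions on $\Re z$. A function on a tube is
\emph{moderate} if it is holomorphic and bounded by a power of $2+|z|$ whenever
$\Re z$ is confined to a compact subset of the tube. No uniformity in $M$ or
$N$ is asked for here, since this notion serves only to justify convergence and
contour shifts.

\section{Preliminaries}

\subsection{Characters}

For odd $n$ write $\chi_d(n)=\tilde\chi_n(d)=(\frac dn)$. Let $\cX$ be the
group of real characters modulo $q$, and regard $\rho$ and $\rho'$ as elements
of it. Each $\chi\in\cX$ is induced by $\psi\tilde\chi_k$, where $\psi$ has
conductor dividing $8$ and $k=k_\chi$ is a squarefree divisor of $MN$. Thus
$|\cX|\ll q^{\eps/2}$, $k_\rho=N$ and $k_{\rho'}=M$. If $k_\eta$ is coprime to
one of $M$ and $N$, it divides the other. Hence
\begin{equation}\label{eq:cond}
(k_\eta,N)=1\ \Longrightarrow\ k_{\rho'\eta}\le M,\qquad\qquad
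(k_\eta,M)=1\ \Longrightarrow\ k_{\rho\eta}\le N.
\end{equation}
The letter $m$ always denotes a squarefree positive integer coprime to $q$.

\subsection{$L$-function results}

Let $\chi\in\cX$, and let $\xi$ be the primitive character inducing
$\chi_m\chi$ or $\tilde\chi_m\chi$. By quadratic reciprocity,
\begin{equation}\label{eq:xi}
\xi=\psi\tilde\chi_{km},\qquad k=k_\chi,
\end{equation}
where $\psi$ is primitive of conductor $C_\psi\mid8$ and, in either case,
depends only on $\chi$ and $m\bmod4$. So $\xi$ has conductor $C_\psi km$. A
weak form of the convexity bound for Dirichlet $L$-functions
\cite[Chapter 5]{IK} gives, for any $A>0$,
\begin{equation}\label{eq:convex}
(u-\half)L^{(q)}(\half+u,\xi)\ll_{q,A}(1+|u|)^{A+2}\,m^{1/2}(1+m^{-\Re u}),
\qquad|\Re u|\le A.
\end{equation}
We use the functional equation in the following form.

\begin{lem}\label{lem:L}
For $\chi\in\cX$ there are meromorphic functions $a^\chi_\eta$, independent of
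$m$, such that
\begin{equation}\label{eq:Lfe}
L^{(q)}(\half+u,\chi_m\chi)=m^{-u}L^{(q)}(\half-u,\chi_m\chi)
\sum_{\substack{\eta\in\cX\\(k_\eta,k_\chi)=1}}a^\chi_\eta(u)\,\eta(m).
\end{equation}
They are holomorphic for $\Re u<\frac12$, and
\begin{equation}\label{eq:abound}
a^\chi_\eta(-u)\ll_A q^{\eps}\bigl(1+q^{\Re u-1/2}\bigr)
\bigl(k_\chi(1+|u|)\bigr)^{\Re u},\qquad0\le\Re u\le A.
\end{equation}
The same holds with $\tilde\chi_m$ in place of $\chi_m$, for certain functions
$b^\chi_\eta$.
\end{lem}

\begin{proof}
Take $\xi$ as in \eqref{eq:xi}, and let $\xi(-1)=(-1)^\kappa$ with
$\kappa\in\{0,1\}$. A primitive real character has root number $1$, so
\eqref{eq:Lfe} holds with the sum over $\eta$ replaced by
\[
\gamma_m(u)=\Bigl(\frac{C_\psi k}{\pi}\Bigr)^{-u}\,
\frac{\Gamma\bigl(\frac{1/2-u+\kappa}2\bigr)}
     {\Gamma\bigl(\frac{1/2+u+\kappa}2\bigr)}
\prod_{p\mid q}\frac{1-\xi(p)p^{-1/2-u}}{1-\xi(p)p^{-1/2+u}}.
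\]
This is holomorphic for $\Re u<\frac12$. If $0\le\Re u\le A$, the gamma
quotient in $\gamma_m(-u)$ is $O_A((1+|u|)^{\Re u})$ by Stirling's formula, and
its factor at $p$ has modulus at most $7\max(1,p^{\Re u-1/2})$. Thus
$\gamma_m$ satisfies \eqref{eq:abound}.

The quantities $C_\psi$, $\kappa$ and $\xi(2)$ depend on $m$ only modulo $8$.
We have $\xi(p)=0$ for $p\mid k$, and for the other odd $p\mid q$ the value
$\xi(p)$ is determined by $m\bmod4$ and $(\frac mp)$. So $\gamma_m$ depends
only on the image of $m$ in the finite group
$(\mathbb Z/8\mathbb Z)^*\times\prod_{p\mid MN,\,p\nmid k}\{\pm1\}$, whose
characters are exactly the $\eta$ in \eqref{eq:Lfe}. Expand in these
characters. Each coefficient is an average of functions $\pm\gamma_m$ and
inherits their holomorphy and their bound.
\end{proof}

\subsection{Double character sums}

We quote the quadratic large sieve in its bilinear form.

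\begin{thm}[{Heath-Brown \cite[Corollary 4]{HB}}]\label{thm:HB}
If $U,V\ge1$ and $|\alpha_n|,|\beta_d|\le1$, then for every $\delta>0$,
\[
\sum_{\substack{n\le U\\ n\text{ odd}}}\ \sum_{d\le V}
\alpha_n\beta_d\Bigl(\frac dn\Bigr)\ll_\delta(UV)^{1/2+\delta}(U+V)^{1/2}.
\]
\end{thm}

\section{Structure and Analytic Properties}

\subsection{Switch of summation formula}\label{sub:switch}

\begin{lem}\label{lem:switch}
For $\chi,\chi'\in\cX$ and $\Re u,\Re v>1$,
\begin{align}
\frac{\cZ(u,v;\chi,\chi')}{\zeta^{(q)}(1+2u+2v)}
&=\sum_{(nd,q)=1}\Bigl(\frac dn\Bigr)
  \frac{\chi(n)\chi'(d)}{n^{1/2+u}d^{1/2+v}}\label{eq:double}\\
&=\zeta^{(q)}(1+2v)\sum_m\frac{\chi'(m)}{m^{1/2+v}}\,
  \frac{L^{(q)}(\frac12+u,\chi_m\chi)}{L^{(q)}(\frac32+u+2v,\chi_m\chi)}
  \label{eq:dsum}\\
&=\zeta^{(q)}(1+2u)\sum_m\frac{\chi(m)}{m^{1/2+u}}\,
  \frac{L^{(q)}(\frac12+v,\tilde\chi_m\chi')}
       {L^{(q)}(\frac32+2u+v,\tilde\chi_m\chi')}.\label{eq:nsum}
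\end{align}
\end{lem}

\begin{proof}
All the series converge absolutely. Write $d=md_1^2$, and for $p\nmid q$ put
$\lambda_p=(\chi_m\chi)(p)p^{-1/2-u}$ and $y_p=p^{-1-2v}$. In the double sum,
the sum over $n$ equals
$L^{(q)}(\frac12+u,\chi_m\chi)\prod_{p\mid d_1}(1-\lambda_p)$. The sum over
$d_1$ therefore has the Euler factors
\[
1+(1-\lambda_p)\frac{y_p}{1-y_p}=\frac{1-\lambda_py_p}{1-y_p}.
\]
So the double sum equals \eqref{eq:dsum}. Writing $n=mn_1^2$ and summing first
over $d$ gives \eqref{eq:nsum} in the same way. Finally, the sum over $d_1$ in
\eqref{eq:def} has the Euler factors
\[
\sum_{\alpha\ge0}y_p^\alpha\Biggl(\sum_{\nu=0}^{\alpha}p^{-2\nu u}
-\lambda_p\sum_{\nu=0}^{\alpha-1}p^{-2\nu u}\Biggr)
=\frac{1-\lambda_py_p}{1-y_p}\cdot\frac1{1-p^{-1-2u-2v}},
\]
which proves the first equality.
\end{proof}

\subsection{Functional equations}\label{sub:fe}

Consider the tubes
\begin{align*}
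R_1&=\{\Re v>1,\ \Re(u+v)>1\},& R_2&=\{\Re u>1,\ \Re(u+v)>1\},\\
R_3&=\{\Re u<-1,\ \Re v>1\},& R_4&=\{\Re u>1,\ \Re v<-1\}.
\end{align*}
On $R_1$, the two zeta factors and the $L$-functions in the denominator of
\eqref{eq:dsum} have arguments of real part greater than $3$. So by
\eqref{eq:convex}, that formula extends $(u-\frac12)\cZ$ to a moderate function
on $R_1$. Likewise \eqref{eq:nsum} extends $(v-\frac12)\cZ$ to a moderate
function on $R_2$.

The involution $(u,v)\mapsto(-u,u+v)$ preserves $R_1$, fixes $u+2v$, and
exchanges the two zeta factors. Inserting Lemma \ref{lem:L} into
\eqref{eq:dsum}, and symmetrically into \eqref{eq:nsum}, we obtain the
identities of meromorphic functions
\begin{align}
\cZ(u,v;\chi,\chi')&=\sum_{(k_\eta,k_\chi)=1}
 a^\chi_\eta(u)\,\cZ(-u,u+v;\chi,\chi'\eta)&&\text{on }R_1,\label{eq:fe1}\\
\cZ(u,v;\chi,\chi')&=\sum_{(k_\eta,k_{\chi'})=1}
 b^{\chi'}_\eta(v)\,\cZ(u+v,-v;\chi\eta,\chi')&&\text{on }R_2.\label{eq:fe2}
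\end{align}
If $(u,v)\in R_3$, then $(-u,u+v)\in R_2$. So \eqref{eq:fe1} continues $\cZ$ to
$R_3$, with at most a simple pole along $u+v=\frac12$. In the same way
\eqref{eq:fe2} continues $\cZ$ to $R_4$. Two members of the chain
$R_3,R_1,R_2,R_4$ meet exactly when they are consecutive, so these definitions
are consistent. With
\[
\Pi(z)=(u-\half)(v-\half)(u+v-\half),
\]
we conclude that $\Pi\cZ$ is moderate on the connected tube
$\Omega=R_1\cup R_2\cup R_3\cup R_4$.

Let $\theta(u,v)=(-u-v,u)$, so that $\theta^2(u,v)=(v,-u-v)$ and
$\det\theta=1$. If $\Re u,\Re v>1$, then $\theta z\in R_3$ and
$\theta^2z\in R_4$. Applying \eqref{eq:fe1} and \eqref{eq:fe2} in the two
possible orders gives, for such $z$,
\begin{align}
\cZ(\theta z;\rho,\rho')&=\sum_{\eta,\eta'}
 a^{\rho}_{\eta}(-u-v)\,b^{\rho'\eta}_{\eta'}(-v)\,
 \cZ(z;\rho\eta',\rho'\eta),\label{eq:rot1}\\
\cZ(\theta^2z;\rho,\rho')&=\sum_{\eta,\eta'}
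 b^{\rho'}_{\eta}(-u-v)\,a^{\rho\eta}_{\eta'}(-u)\,
 \cZ(z;\rho\eta,\rho'\eta').\label{eq:rot2}
\end{align}
Each sum has at most $|\cX|^2\ll q^\eps$ terms. By \eqref{eq:cond}, every term
of \eqref{eq:rot1} has $k_{\rho'\eta}\le M$, and every term of \eqref{eq:rot2}
has $k_{\rho\eta}\le N$.

\subsection{Analytic continuation}

Fix $t=(t_1,t_2)\in\R^2$ and put
\[
T=1+|t_1|+|t_2|,\qquad X=(MN^2)^{1/3}T,\qquad Y=(M^2N)^{1/3}T,
\]
so that
\begin{equation}\label{eq:XY}
NT=X^2/Y,\qquad MT=Y^2/X.
\end{equation}
Define
\[
H(z)=\frac{\Pi(z)}{\Pi(it)}\,e^{(u-it_1)^2+(v-it_2)^2},\qquad
F(z)=H(z)X^uY^v\cZ(z;\rho,\rho').
\]
Each linear factor of $\Pi$ has modulus at least $\frac12$ at $it$. Hence, for
$c,y\in\R^2$ with $|c|\le A$, we have uniformly in $t$
\begin{equation}\label{eq:H}
H(c+iy)\ll_A(1+|y-t|)^3e^{-|y-t|^2}.
\end{equation}
The function $F$ is holomorphic on $\Omega$ and decays rapidly in $\Im z$,
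locally uniformly in $\Re z$. For $x\in\R^2$ and $c\in\Omega\cap\R^2$, set
\begin{equation}\label{eq:S}
S(x)=\frac1{(2\pi)^2}\int_{\R^2}F(c+iy)\,e^{x\cdot(c+iy)}\,dy.
\end{equation}
By Cauchy's theorem, applied in one variable at a time, this is locally
constant in $c$. Since $\Omega$ is connected, it does not depend on $c$.

We choose the contour according to $x=(x_1,x_2)$. Put $x_0=0$, and let
$j=j(x)\in\{0,1,2\}$ be an index for which $x_j$ is largest. In the three cases
$j=0,1,2$, the linear form $c\mapsto x\cdot\theta^jc$ is respectively
\[
x_1c_1+x_2c_2,\qquad(x_2-x_1)c_1-x_1c_2,\qquad-x_2c_1+(x_1-x_2)c_2.
\]
In each case both coefficients are at most $0$, and their absolute values add
up to at least $\|x\|=\max(|x_1|,|x_2|)$. Therefore
\begin{equation}\label{eq:side}
x\cdot\theta^{j(x)}c\le-\min(c_1,c_2)\,\|x\|\qquad\text{for all }c_1,c_2>0.
\end{equation}

\begin{prop}\label{prop:cont}
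The function $\Pi(z)\cZ(z;\rho,\rho')$ extends to an entire function, and
\[
|\cZ(it;\rho,\rho')|\le\int_{\R^2}|S(x)|\,dx.
\]
\end{prop}

\begin{proof}
For any $A>1$ the three points $\theta^j(A,A)$ lie in $\Omega$. Taking
$c=\theta^{j(x)}(A,A)$ in \eqref{eq:S} and using \eqref{eq:side} gives
$S(x)\ll_{F,A}e^{-A\|x\|}$. Hence $\int_{\R^2}S(x)e^{-x\cdot z}\,dx$ is entire,
and by Fourier inversion in \eqref{eq:S} it equals $F(z)$ on $\Omega$. Now $F$
is the product of $\Pi\cZ$ and an entire function without zeros, so $\Pi\cZ$
extends as well. The inequality follows on taking $z=it$, where $|F|=|\cZ|$.
\end{proof}

\section{Splitting the Double Sum}

The large sieve is used only in the next lemma. Its bounds do not depend on the
characters, which is why we need not know which characters occur in the series
on the right of \eqref{eq:rot1} and \eqref{eq:rot2}. Put
\[
c^{(1)}=(\half+\eps,\eps),\qquad c^{(2)}=(\eps,\half+\eps).
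\]

\begin{lem}\label{lem:split}
For $\chi,\chi'\in\cX$ and $\Re u,\Re v>1$ we can write
$\cZ(z;\chi,\chi')=\cZ_1(z)+\cZ_2(z)$, where $\cZ_\ell$ is holomorphic on a
neighbourhood of the region $\Re z\ge c^{(\ell)}$ (coordinatewise) and is
$O(1)$ in that region, uniformly in $q$, $\chi$ and $\chi'$.
\end{lem}

\begin{proof}
Divide the sum in \eqref{eq:double} into blocks $U\le n<2U$, $V\le d<2V$, with
$U,V\in\{1,2,4,\dots\}$. Let $\cZ_1$ be $\zeta^{(q)}(1+2u+2v)$ times the sum of
the blocks with $V\le U$, and define $\cZ_2$ likewise from those with $V>U$.
For $\Re u,\Re v\ge0$, apply Theorem \ref{thm:HB} to a block with
$\alpha_n=\chi(n)(U/n)^{1/2+u}$ and $\beta_d=\chi'(d)(V/d)^{1/2+v}$. The block
is
\[
\ll(UV)^{\eps/4}(U+V)^{1/2}\,U^{-\Re u}\,V^{-\Re v}.
\]
For a block of $\cZ_\ell$ this is $O((UV)^{-\eps/4})$ as soon as
$\Re z\ge c^{(\ell)}-(\frac\eps2,\frac\eps2)$. So the sum over the blocks
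converges uniformly there and is $O(1)$. In the same region the zeta factor is
holomorphic and has modulus at most $\zeta(2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:cont} it remains to bound $S(x)$. Fix $x$ and let
$j=j(x)$. Take $c=\theta^j(2,2)$ in \eqref{eq:S} and replace $y$ by
$\theta^jy$. By \eqref{eq:rot1} and \eqref{eq:rot2}, $S(x)$ is then a sum of
$O(q^\eps)$ integrals
\begin{equation}\label{eq:int}
\frac1{(2\pi)^2}\int_{\R^2}K(z)\,\cZ(z;\chi,\chi')\,e^{x\cdot\theta^jz}\,dy,
\qquad z=(2,2)+iy,
\end{equation}
with $\chi,\chi'\in\cX$ and
\[
K(z)=H(\theta^jz)\times
\begin{cases}
X^uY^v,&j=0;\\
X^{-u-v}Y^{u}\,a^{\rho}_{\eta}(-u-v)\,b^{\rho'\eta}_{\eta'}(-v),&j=1;\\
X^{v}Y^{-u-v}\,b^{\rho'}_{\eta}(-u-v)\,a^{\rho\eta}_{\eta'}(-u),&j=2.
\end{cases}
\]
By Lemma \ref{lem:L} and \eqref{eq:H}, $K$ is holomorphic for $\Re u,\Re v>0$
and decays rapidly in $\Im z$, locally uniformly in $\Re z$. We claim that
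\begin{equation}\label{eq:K}
\int_{\R^2}|K(c+iy)|\,dy\ll q^{6\eps}X^{c_1}Y^{c_2}
\qquad\text{for }c=(c_1,c_2)\in\{c^{(1)},c^{(2)}\}.
\end{equation}

To see this, let $z=c+iy$ and $r=|\theta^jy-t|$. Then
$H(\theta^jz)\ll(1+r)^3e^{-r^2}$ by \eqref{eq:H}, which settles the case $j=0$.
Also $1+|u|+|v|\ll T(1+r)$. Now use \eqref{eq:abound}, noting that
$c_1+c_2=\frac12+2\eps$ and recalling that $k_{\rho'\eta}\le M$ for $j=1$ and
$k_{\rho\eta}\le N$ for $j=2$. In these two cases, the factor multiplying
$H(\theta^jz)$ is at most $O(q^{6\eps}(1+r)^4)$ times
\[
X^{-c_1-c_2}Y^{c_1}(NT)^{c_1+c_2}(MT)^{c_2}\qquad\text{and}\qquad
X^{c_2}Y^{-c_1-c_2}(MT)^{c_1+c_2}(NT)^{c_1}
\]
respectively. By \eqref{eq:XY}, both expressions equal $X^{c_1}Y^{c_2}$.
Integrating over $y$ proves \eqref{eq:K}.

Now write $\cZ=\cZ_1+\cZ_2$ in \eqref{eq:int} as in Lemma \ref{lem:split}, and
move the integral containing $\cZ_\ell$ to $\Re z=c^{(\ell)}$. No pole is
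crossed. On the new contour we have $\cZ_\ell\ll1$, and
$|e^{x\cdot\theta^jz}|\le e^{-\eps\|x\|}$ by \eqref{eq:side}. Thus
\eqref{eq:K} gives
\[
S(x)\ll q^{7\eps}(XY)^{\eps}\bigl(X^{1/2}+Y^{1/2}\bigr)e^{-\eps\|x\|}.
\]
We have $XY=MNT^2$ and $X,Y\le(MN(M+N))^{1/3}T$. Integrating over $x$, we
obtain from Proposition \ref{prop:cont}
\[
Z(\half+it_1,\half+it_2;\rho,\rho')\ll
(MN)^{8\eps}\,T^{1/2+2\eps}\,(MN(M+N))^{1/6}.
\]
Replacing $\eps$ by $\eps/8$ completes the proof. \qed

\end{document}
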